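# The Ripplon Spectrum of a Disordered Mosaic and the Boson Peak in Low Temperature Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boson peak has been attributed to ripples on the domain walls of the glassy mosaic, with frequencies estimated from a hollow sphere. We remove this approximation for disordered mosaics with flat walls. The ripplons of one cell among frozen neighbors are Laplace modes of its surface. For equal tensions, their threshold is at most two thirds of the earlier estimate, whatever the shape of the cell. When all walls move, there is an exactly degenerate band with one mode per cell, and the remaining modes have no threshold. We prove that they form two transverse branches with $1/\sqrt2$ times the speed of a ripple on a single wall. The resulting $T^3$ heat capacity is independent of the size, shape and arrangement of the cells. If the walls are pinned, the degenerate band gives a boson peak, and harmonic coupling to phonons can only add to the total heat capacity.

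---

At a few kelvin, glasses store more heat than their sound velocities can account for, and their thermal conductivity levels off [1]. The excess, or boson peak, has been ascribed to soft local potentials [2] and to fluctuating elastic constants [3]. Recent work ties it to a nearly dispersionless band of vibrations, which current resonant coupling theory introduces by hand [4].

Lubchenko and Wolynes [5] proposed a specific set of motions: ripples, or "ripplons," on the walls of the mosaic predicted by the random first order transition theory. They expected the true spectrum to depend on the detailed topology and statistics of the mosaic. They therefore replaced a cell by a hollow sphere of equal volume and radius $R$, and the pull of the surrounding walls by the pressure of a massless gas. This gives

$$\omega_l^2=\frac98\,\frac{v^2}{R^2}\,(l-1)(l+2),\qquad l\ge2, \tag{1}$$

where $v$ is the speed of a ripple on a single wall. To our knowledge, later work on this scenario [6] has not gone beyond the sphere.

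Here we show that neither replacement is needed. Force balance constrains a mosaic so strongly that its low frequency spectrum can be found without knowing its statistics. Several ingredients have precedents. Reciprocal figures were applied to foams in Ref. [7], and our energy identity is a paired calibration in the sense of Lawlor and Morgan [8]. Zero modes that resize cells are known for planar networks [9,10], and Sasakura [9] interpreted them as the gauge modes of a Maxwell theory on a regular string lattice. Elastic moduli have been computed for affine deformations and particular periodic lattices [11], and estimated for soap foams [12]. The new results are the spectrum of an embedded cell, Eq. (7), and the spectrum of a disordered three-dimensional mosaic, Eq. (9), with an error uniform in the sample size.

Following Ref. [5], we picture the mosaic as an equilibrium foam of flat patches. We take $N$ convex cells filling a large periodic box of volume $V$, with three walls meeting along each edge. The wall between cells $i$ and $j$ has unit normal $\mathbf n_{ij}$, a constant effective tension $\sigma_{ij}$, and mass $\sigma_{ij}/v^2$ per unit area. We omit the curvature dependence of the tension, which is the source of the factor $9/8$. The mean stress is assumed isotropic, and $\gamma$ denotes the wall energy per unit volume. The parameters of Ref. [5], with 200 particles per cell, give $v\simeq0.98\,c_s$ and $v/R\simeq0.070\,\omega_D$, where $c_s$ is the speed of sound and $\omega_D$ the Debye frequency.

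Force balance on the edge shared by cells 1, 2, 3 reads $\sigma_{12}\mathbf n_{12}+\sigma_{23}\mathbf n_{23}+\sigma_{31}\mathbf n_{31}=0$. A closed chain of cells in the periodically repeated mosaic can be contracted across edges alone, so $\sigma\mathbf n$ sums to zero along it. Hence there are points $\mathbf x_i$ such that

$$\sigma_{ij}=\frac{\gamma}{3}h_{ij},\qquad h_{ij}\mathbf n_{ij}=\mathbf x_j-\mathbf x_i . \tag{2}$$

Let $\mathbf X(\mathbf r)=\mathbf x_i$ in cell $i$. Its gradient is $h\,\mathbf n\otimes\mathbf n$ times a delta function on the walls. Isotropy makes the mean of this gradient the unit tensor, so $\mathbf d=\mathbf X-\mathbf r$ is periodic. Every Voronoi tessellation is an example, with its seeds as the $\mathbf x_i$.

We write $\langle F\rangle=\sum_{\rm walls}h_{ij}\int F\,dS$. For any smooth periodic tensor field $\Phi$, integration by parts gives

$$\langle n_\alpha n_\beta\Phi_{\alpha\beta}\rangle=\int\left(\Phi_{\alpha\alpha}-d_\beta\,\partial_\alpha\Phi_{\alpha\beta}\right)dV. \tag{3}$$

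Now deform the walls while keeping their connections, and let $\mathbf n'$ be the new normal. The field $\mathbf X$ built on the deformed cells still has $\int{\rm div}\,\mathbf X\,dV=3V$. That is, $\sum h\int\mathbf n\cdot\mathbf n'\,dS=3V$. The wall energy is therefore exactly

$$E=\gamma V+\sum_{\rm walls}\sigma_{ij}\int(1-\mathbf n\cdot\mathbf n')\,dS\ \ge\ \gamma V .$$

No gas is needed to hold the mosaic open. For small displacements $\zeta_{ij}=-\zeta_{ji}$ along $\mathbf n_{ij}$, we have $1-\mathbf n\cdot\mathbf n'\simeq|\nabla\zeta|^2/2$, and the Lagrangian is

$$L=\frac{\gamma}{6v^2}\left\langle\dot\zeta^2-v^2|\nabla\zeta|^2-\omega_0^2\zeta^2\right\rangle . \tag{4}$$

The last term allows for pinning by the surrounding glass; Ref. [5] has $\omega_0=0$. Three walls stay joined when their displacements are the projections of one vector, which means

$$h_{12}\zeta_{12}+h_{23}\zeta_{23}+h_{31}\zeta_{31}=0\quad\text{on each edge}. \tag{5}$$

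Thus $\omega^2=\omega_0^2+v^2\lambda$, where $\lambda$ runs over the eigenvalues of the form $D=\langle|\nabla\zeta|^2\rangle$ with norm $|\zeta|_w=\langle\zeta^2\rangle^{1/2}$, subject to (5).

A mode with $\lambda=0$ is constant on every wall. By the argument that gave (2), condition (5) then implies

$$\zeta_{ij}=(f_j-f_i)/h_{ij}. \tag{6}$$

Periodic $f_i$ supply $N-1$ independent modes, and linearly growing $f_i$ supply the three translations. *The mosaic therefore has a flat band of exactly $N+2$ modes at $\omega_0$, whatever its disorder.*

The scalar product of any $\zeta$ with the mode $f_j=-\delta_{ij}$ is $\sum_j\int\zeta_{ij}\,dS$, which is the volume change $\delta V_i$ of cell $i$. By orthogonality, *every mode outside the flat band conserves the volume of every cell.* An added energy quadratic in the $\delta V_i$, such as that of an enclosed gas, acts only within the flat band.

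Consider first the situation that Eq. (1) was meant to describe: one active cell $i$, whose outside walls are frozen but can be stretched. Setting $\zeta=0$ on those walls, we see from (5) that $w=h_{ij}\zeta_{ij}$ is continuous over the surface of the cell. The Rayleigh quotient becomes

$$\frac{\oint h^{-1}|\nabla w|^2\,dS}{\oint h^{-1}w^2\,dS}. \tag{7}$$

If the faces of the cell have equal tensions, the $\lambda$ are exactly the Laplace eigenvalues of its surface. For a nearly spherical cell, radial projection changes both integrals by factors close to one. Hence $\lambda\to l(l+1)/R^2$, in place of $(l-1)(l+2)/R^2$. The $l=1$ triplet, which is a free translation in the gas model, acquires a restoring force from the outside walls and becomes the lowest ripplon.

For other shapes we use Hersch's theorem [13]: on a surface of spherical topology and area $S$, the first nonzero Laplace eigenvalue is at most $8\pi/S$. Its proof needs only a conformal map to the round sphere, so it covers polyhedra. Unequal tensions raise (7) by at most $\sigma_{\max}/\sigma_{\min}$, and $S\ge4\pi R^2$. For $\omega_0=0$, the lowest ripplon of any cell thus obeys

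$$\omega_1\le\left(\frac{\sigma_{\max}}{\sigma_{\min}}\right)^{1/2}\frac{\sqrt2\,v}{R}. \tag{8}$$

For equal tensions this is two thirds of the threshold of Eq. (1). A nearly spherical cell has its triplet at $0.10\,\omega_D$ and its quintuplet at $0.17\,\omega_D$. In silica these are about 0.7 and 1.2 THz, on either side of the observed peak near 1 THz [5].

We now let all the walls move. Suppose that each cell lies within a distance $b$ of its point $\mathbf x_i$ and contains a ball of radius $r_0$, and that all $h_{ij}\ge r_0$. This holds for the Voronoi cells of any point set with a hard core and no large voids. Below, $K$ and the constants in $O(\cdot)$ depend only on $b/r_0$.

Let $\lambda_1\le\lambda_2\le\dots$ be the nonzero eigenvalues. Let $q_1\le q_2\le\dots$ be the lengths of the nonzero wave vectors of the box, with each vector counted twice. Our main result is that, *for every such mosaic and all $k$ with $q_kb\le1/K$,*

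$$\lambda_k=\frac{q_k^2}{2}\left[1+O\!\left(\sqrt{q_kb}\right)\right]. \tag{9}$$

The $q_k^2$ are the eigenvalues of $-\nabla^2$ on transverse vector fields of zero mean. We will map such fields into wall displacements and back, and apply the min-max principle each way.

Two tools are needed. Let $\|\cdot\|$ be the $L^2$ norm over the box. Since $|\mathbf d|\le b$, Eq. (3) gives for any smooth vector field $\mathbf A$

$$\langle(\mathbf n\cdot\mathbf A)^2\rangle=\|\mathbf A\|^2+O(b\|\mathbf A\|\|\nabla\mathbf A\|),$$

$$\langle|\mathbf n\times\mathbf A|^2\rangle=2\|\mathbf A\|^2+O(b\|\mathbf A\|\|\nabla\mathbf A\|). \tag{10}$$

Their sum bounds the wall integral of the square of any smooth field.

Next apply Stokes' theorem to $h\zeta\mathbf A$ on each wall. The walls 12, 23 and 31 orient their common edge in the same way, so the line integrals cancel by (5). This leaves

$$\langle\zeta\,\mathbf n\cdot{\rm curl}\,\mathbf A\rangle=\langle(\nabla\zeta\times\mathbf n)\cdot\mathbf A\rangle\le D^{1/2}\langle|\mathbf n\times\mathbf A|^2\rangle^{1/2}. \tag{11}$$

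In particular, $\mathbf n\cdot\mathbf t$ is orthogonal to the flat band whenever $\mathbf t$ is transverse with zero mean, since such a field is a curl.

To bound $\lambda_k$ from above, take $\mathbf t$ in a $k$-dimensional space of such fields with wave numbers at most $q=q_k$. Let $\varepsilon$ be the symmetric part of $\nabla\mathbf t$, and define

$$F_i(\mathbf r)=\mathbf t\cdot(\mathbf x_i-\mathbf r)+\tfrac12(\mathbf x_i-\mathbf r)\cdot\varepsilon\cdot(\mathbf x_i-\mathbf r).$$

The displacement $\zeta_{ij}=(F_j-F_i)/h_{ij}$ satisfies (5) identically. With $\mathbf y=(\mathbf x_i+\mathbf x_j)/2-\mathbf r$, so that $|\mathbf y|\le b$, we find

$$\zeta=\mathbf n\cdot\mathbf t+\mathbf n\cdot\varepsilon\cdot\mathbf y,\qquad \nabla\zeta=\tfrac12\,\mathbf n\times{\rm curl}\,\mathbf t+O(b|\nabla\varepsilon|).$$

The strain has canceled from the gradient, so to leading order the walls only rotate. Equation (10) gives $D\le\frac12q^2(1+Kqb)\|\mathbf t\|^2$.

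Now project out the flat band. This changes neither $D$ nor the term $\mathbf n\cdot\mathbf t$. The second term has norm at most $Kqb\|\mathbf t\|$, so the projected displacement has norm at least $(1-Kqb)\|\mathbf t\|$. The trial space keeps its dimension, and

$$\lambda_k\le\tfrac12q_k^2(1+Kq_kb). \tag{12}$$

For the opposite bound, let $\zeta$ lie in the span of the first $k$ nonzero modes, so that $D\le\lambda_k|\zeta|_w^2$. Form the vector field $\mathbf W=\sum h\zeta\,\mathbf n\,\delta_{\rm wall}$. Its mean vanishes because $\zeta$ is orthogonal to the translations. Write $\mathbf W=\nabla\phi+\mathbf t$, with $\mathbf t$ transverse and of zero mean, and split $\mathbf t=\mathbf t_<+\mathbf t_>$ at a wave number $Q\le1/b$.

The left side of (11) equals $\int\mathbf t\cdot{\rm curl}\,\mathbf A\,dV$. Choosing $\mathbf A={\rm curl}\,\mathbf t_<$ and using (10), we obtain

$$\|\nabla\mathbf t_<\|^2=\|{\rm curl}\,\mathbf t_<\|^2\le(2+KQb)\,D. \tag{13}$$

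Next choose the transverse $\mathbf A$ with ${\rm curl}\,\mathbf A=\mathbf t_>$, first truncating its Fourier series and then removing the truncation. Since $\|\mathbf A\|\le\|\mathbf t_>\|/Q$ and $\|\nabla\mathbf A\|=\|\mathbf t_>\|$, we obtain

$$\|\mathbf t_>\|\le KD^{1/2}/Q. \tag{14}$$

It remains to recover $\zeta$ from $\mathbf t_<$. Inside the cells $\nabla\phi=-\mathbf t$, and across a wall $\phi$ jumps by $h\zeta$. Set $\psi=\phi+\mathbf t_<\cdot(\mathbf r-\mathbf x_i)$ in cell $i$. Then $\psi$ jumps by $h(\zeta-\mathbf n\cdot\mathbf t_<)$. Inside the cells, $|\nabla\psi|\le|\mathbf t_>|+b|\nabla\mathbf t_<|$, which has norm at most $KD^{1/2}/Q$ by (13) and (14).

Let $f_i$ be the mean of $\psi$ over cell $i$. The trace and Poincaré inequalities for a convex body of bounded aspect ratio give $\oint_i(\psi-f_i)^2dS\le Kb\int_i|\nabla\psi|^2dV$. Summing over cells and using $h\ge r_0$, we find

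$$\left|\zeta-\mathbf n\cdot\mathbf t_<-(f_j-f_i)/h\right|_w\le KD^{1/2}/Q .$$

The last term on the left lies in the flat band, to which $\zeta$ is orthogonal. Therefore

$$|\zeta|_w\le(1+KQb)\|\mathbf t_<\|+K\lambda_k^{1/2}|\zeta|_w/Q .$$

Choose $Q^2=\lambda_k^{1/2}/b$. Both small quantities, $Qb$ and $\lambda_k^{1/2}/Q$, then equal $\delta=(\lambda_kb^2)^{1/4}$, and $\delta\le(q_kb)^{1/2}$ by (12). Hence $|\zeta|_w\le(1+K\delta)\|\mathbf t_<\|$, and the linear map $\zeta\mapsto\mathbf t_<$ is injective. By (13), its image is a $k$-dimensional space of transverse fields on which $\|\nabla\mathbf t_<\|^2\le2\lambda_k(1+K\delta)\|\mathbf t_<\|^2$. Thus $q_k^2\le2\lambda_k(1+K\delta)$, which together with (12) proves Eq. (9).

The free mosaic therefore carries two transverse waves of speed $v/\sqrt2$. Its effective mass density is $\gamma/3v^2$, so this speed corresponds to a shear modulus $\gamma/6$. That value, estimated for soap foams by Stamenović [12], is exact for all the mosaics considered here. The affine value is $4\gamma/15$ [11].

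The heat capacity follows by summing $C_\omega=k_B(y/\sinh y)^2$, with $y=\hbar\omega/2k_BT$, over the modes. For $\omega_0=0$ and $V\to\infty$, the modes outside the flat band give, at low frequency and temperature,

$$g(\omega)\simeq\frac{2\sqrt2\,\omega^2}{\pi^2v^3},\qquad \frac CV\simeq\frac{8\sqrt2\,\pi^2}{15}\,k_B\left(\frac{k_BT}{\hbar v}\right)^3, \tag{15}$$

where $g$ is the density of states per unit volume.

The modes beyond the range of (9) make an exponentially small contribution. To see this, drop (5), which can only lower the eigenvalues, and cut each wall into convex pieces of diameter below $\pi/\sqrt\lambda$. Each piece has only one Neumann eigenvalue below $\lambda$ [14]. Hence there are at most $K(1+\lambda b^2)$ modes per cell below $\lambda$.

At high frequency the spectrum is bracketed by those of walls with free and with clamped edges. Weyl's law then gives $g\simeq s\omega/2\pi v^2$, where $s$ is the wall area per unit volume, and so $C\propto T^2$ in the continuum.

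Equation (15) contains no property of the cells. It adds $(4\sqrt2/3)(c_s/v)^3\simeq2$ times the Debye term, and it persists to $T=0$. *The threshold in Eq. (1) is thus not a property of a free mosaic.* Within this model, a threshold requires frozen walls, as in Eq. (7), or pinning.

With pinning, the wall heat capacity is exponentially small at low $T$ and grows only as $T^2$ at high $T$, so its ratio to $T^3$ has a maximum. The flat band alone bounds this maximum from below. The function $x^5e^x/(e^x-1)^2$ peaks at $x=4.93$ with the value $21.35$. At $k_BT=\hbar\omega_0/4.93$ the walls therefore add at least

$$\frac{C}{C_{\rm Debye}}\ \ge\ 5.4\,\frac NV\left(\frac{c_s}{\omega_0}\right)^3 . \tag{16}$$

This is $0.46$ for $\omega_0=0.1\,\omega_D$ and 200 particles per cell.

The band also survives nonuniform pinning and wall masses. If the local pinning frequencies lie in $[\omega_-,\omega_+]$, there are no modes below $\omega_-$. Using (6) as a trial space then places at least one mode per cell in that interval, however large the tension. The mosaic thus supplies a mechanism for a narrow band of the kind postulated in Ref. [4].

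We turn to direct absorption of phonons by ripplons, which is distinct from the tunneling-assisted channel of Ref. [5]. A moving wall converts one structure into another, so it couples to the strain through the difference of their frozen stresses. Suppose these stresses are uniform within each cell. A uniform strain then couples only to the $\delta V_i$, and hence only to the flat band. The other ripplons must be excited through strain gradients or stress fluctuations within the cells.

Model the latter as white noise on the walls, with variance $\Lambda$ times the mass per unit area. Every mass-normalized mode then has the same mean square coupling $\Lambda$, regardless of its shape. The golden rule gives a phonon decay rate

$$\tau^{-1}=\frac{\pi\Lambda}{2\rho c_s^2}\,g(\omega),$$

where $\rho$ is the density of the glass.

The consequences for the conductivity are estimates at the level of kinetic theory. In a free mosaic $\tau^{-1}\propto\omega^2$ at low frequency, which gives $\kappa\propto T$ and no plateau. In a pinned mosaic, phonons below $\omega_0$ feel only the two-level rate $\eta\omega$, with $\eta\simeq10^{-3}$ [1]. If absorption above $\omega_0$ is much stronger, $\kappa$ levels off near $k_B\omega_0^2/4\pi^2c_s\eta$. For silica this is an order of magnitude above the measured plateau. Scattering below the threshold, which we have not computed, must therefore matter.

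The effect of harmonic coupling on the heat capacity can be bounded to all orders, with no cutoff or assumed line shape. Let $C_0(T)$ be the heat capacity of the phonons and pinned walls without their mutual coupling. Suppose the magnitude of the coupling energy is at most a fraction $\theta<1$ of the uncoupled potential energy, as strict stability requires. Then

$$C_0(T)\ \le\ C(T)\ \le\ C_0\!\left(T/\sqrt{1-\theta}\right). \tag{17}$$

For the lower bound, note that $C_\omega=k_B\prod_{j\ge1}(1+y^2/\pi^2j^2)^{-2}$ is a convex function of $\omega^2$. By Peierls' inequality [15], its sum over the eigenvalues of the dynamical matrix is at least its sum over the diagonal elements in any orthonormal basis. In the basis of uncoupled modes, the latter sum is $C_0$. For the upper bound, min-max shows that no $\omega^2$ falls below $1-\theta$ times its uncoupled value. Coupling thus preserves the heat capacity counted in (16), while raising the Debye coefficient by at most $(1-\theta)^{-3/2}$.

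Equations (6)–(9) and (15)–(17) are exact statements about flat, harmonic walls. They do not cover curved walls or tunneling between cell configurations. We have not derived the pinning frequency or the height of the plateau.
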